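# The lower tail of the norm of a product of Ginibre matrices, from fixed to critical depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a product of $M$ independent complex Ginibre matrices of size $N\times N$ and the probability that its largest singular value is unusually small. We obtain asymptotics for this probability, including the multiplicative constant, uniformly for $M=O(N)$ and from the edge of the fluctuation window to the large deviation scale. This gives an explicit large deviation rate function at speed $(M+1)N^2$. It also gives the left tail of the critical law which appears when $M/N$ converges. The proof rests on a $2\times2$ Riemann–Hilbert problem obtained by a Mellin conjugation.

## 1 Introduction

The lower tail of the largest eigenvalue of a complex Wishart matrix is known in detail. On the scale of the fluctuations it is governed by the Tracy–Widom distribution, for which [3, 11]
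$$F_{\rm TW}(-\tau)=2^{1/24}e^{\zeta'(-1)}\,\tau^{-1/8}e^{-\tau^3/12}\,(1+o(1)),\qquad \tau\to+\infty. \tag{1.1}$$
On the macroscopic scale, the rate function was computed in [18], and the finer terms follow from asymptotics of Hankel determinants [6].

For a product of $M$ Ginibre matrices of size $N$, the fluctuations are also understood. They are of Tracy–Widom type if $M\ll N$ and Gaussian if $M\gg N$. A one-parameter family of critical laws appears if $M/N$ converges [2, 16, 17], and this family is universal [1]. Much less is known about the tails. Concentration inequalities for Gaussian products were proved in [13]. Berezin and Strahov [4] characterized the critical law by a Riemann–Hilbert (RH) problem and used it to study the right tail. To our knowledge, the left tail of the critical law has remained open, as has the lower tail rate function for any $M\ge2$. We solve both problems with one uniform formula.

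**The model.** Let $X_1,\dots,X_M$ be independent $N\times N$ matrices with independent standard complex Gaussian entries. Let $x_{\max}$ be the largest eigenvalue of $(X_M\cdots X_1)^*X_M\cdots X_1$. We write
$$m=M+1,\qquad \lambda=N/M,\qquad x_*=m^m\lambda^M .$$
The number $x_*$ is the right edge of the spectrum. We study
$$D_N(a)={\rm Prob}(x_{\max}\le e^a),\qquad e^a=x_*q^M,\qquad 0<q<1 .$$

**The largest eigenvalue distribution.** Put
$$F(w)=e^{aw}F_0(w),\qquad F_0(w)=\frac{\Gamma(w+\frac12)}{\Gamma(w+N+\frac12)^{m}} .$$
Let $\gamma$ be a counterclockwise loop around the poles $-\frac12,\dots,-N+\frac12$ of $F$, and let $\tilde\gamma$ be an upward vertical line to the right of $\gamma$. By [15, formula (5.1)], the logarithms of the eigenvalues form a determinantal process with kernel
$$K(x,y)=\oint_\gamma\frac{du}{2\pi i}\int_{\tilde\gamma}\frac{dv}{2\pi i}\,\frac{F_0(u)}{F_0(v)}\frac{e^{xu-yv}}{v-u}. \tag{1.2}$$
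In [15] the line lies to the left of the loop. It can be moved across, since the residue at $v=u$ is entire in $u$. Thus $D_N(a)=\det(1-K)_{L^2(a,\infty)}$.

Two limits are known [16, 17]; Appendix A recalls their proofs. For fixed $M$ and $\tau\in\mathbb R$,
$$\lim_{N\to\infty} D_N(\log x_*+\tau\theta)=F_{\rm TW}(\tau),\qquad \theta=M(2mN^2)^{-1/3}. \tag{1.3}$$
If $M/N\to\alpha\in(0,\infty)$, then
$$\lim_{N\to\infty} D_N\Big(m\frac{\Gamma'(N)}{\Gamma(N)}+\xi\Big)=D^{(\alpha)}(\xi):=\det(1-K^{(\alpha)})_{L^2(\xi,\infty)}. \tag{1.4}$$
Here $K^{(\alpha)}$ is the critical kernel. It is given by (1.2) with $F_0(w)$ replaced by $\Gamma(w)e^{-\alpha w^2/2}$ and with $\gamma$ surrounding $(-\infty,0]$.

**Reduction to a $2\times2$ RH problem.** The kernel $K$ has an integrable form, but its size grows with $M$. Claeys, Girotti and Stivigny [8], building on Bertola and Cafasso [5], met the same obstacle at the hard edge. They removed it by a Mellin conjugation, which yields an integrable operator [14] of size two for every $M$. We apply their idea at the opposite edge and at finite $N$, where it leads to the following problem.

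*RH problem for $Y$.*

(a) $Y:\mathbb C\setminus(\gamma\cup\tilde\gamma)\to\mathbb C^{2\times2}$ is analytic.

(b) The boundary values from the left ($+$) and right ($-$) satisfy
$$Y_+=Y_-\begin{pmatrix}1&-F\\0&1\end{pmatrix}\ \text{ on }\gamma,\qquad Y_+=Y_-\begin{pmatrix}1&0\\1/F&1\end{pmatrix}\ \text{ on }\tilde\gamma .$$

(c) $Y(w)=I+Y_1/w+O(w^{-2})$ as $w\to\infty$.

**Statement of results.** The solution $Y$ controls the dependence of $D_N(a)$ on both $a$ and $N$.

**Theorem 1.1 (Differential and difference identities).** *The RH problem for $Y$ has a unique solution. If $N\ge2$ and $\gamma$ also encloses $\frac12$, then*
$$\frac{d}{da}\log D_N(a)=(Y_1)_{22},\qquad \frac{D_{N-1}(a)}{D_N(a)}=Y_{11}(-\tfrac12),\qquad \frac{D_{N+1}(a)}{D_N(a)}=Y_{22}(\tfrac12). \tag{1.5}$$

For the main theorem, we set
$$\mathcal I(q)=-\frac12\log q+q-\frac{q^2}4-\frac34,\qquad s=m(1-q),\qquad \Lambda=\frac{\lambda s^{3/2}}{1+s}.$$

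**Theorem 1.2 (Lower tail asymptotics).** *Let $\alpha_0>0$ and $q_0\in(0,1)$. There are constants $C,\Lambda_0$ such that, whenever $1\le M\le\alpha_0N$, $q_0\le q<1$ and $\Lambda\ge\Lambda_0$,*
$${\rm Prob}(x_{\max}\le x_*q^M)=\frac{e^{\zeta'(-1)}\,q^{\frac{M^2-1}{24}}}{(mN^2)^{\frac1{24}}(1-q)^{\frac18}}\Big(\frac{m}{1+Mq}\Big)^{\frac{m^2-1}{24}}e^{-mN^2\mathcal I(q)+E}, \tag{1.6}$$
*with $|E|\le C/\Lambda$.*

**Corollary 1.3 (Large deviations).** *For every sequence $M=M(N)=O(N)$ and every $q\in(0,1)$,*
$$\lim_{N\to\infty}\frac{1}{(M+1)N^2}\log{\rm Prob}(x_{\max}\le x_*q^M)=-\mathcal I(q).$$

**Corollary 1.4 (Left tail of the critical law).** *Put $L=1+\log\alpha+\frac\alpha2-\xi$. Then*
$$D^{(\alpha)}(\xi)=e^{\zeta'(-1)}\,\alpha^{1/12}L^{-1/8}\exp\Big(-\frac{L^3}{6\alpha^2}+\frac L{24}\Big)\Big(1+O\Big(\frac{\alpha(1+L)}{L^{3/2}}\Big)\Big) \tag{1.7}$$
*as $L^{3/2}/(\alpha(1+L))\to\infty$, uniformly for $0<\alpha\le\alpha_0$. In particular, (1.7) holds for fixed $\alpha$ as $\xi\to-\infty$.*

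**Remark 1.5.** Let $\tau=(2mN^2)^{1/3}(1-q)$ be the distance to the edge in units of the fluctuations. For $\tau\ge1$, the parameter $\Lambda$ lies between constant multiples of $\tau^{1/2}$ and $\tau^{3/2}$. So (1.6) applies as soon as the threshold leaves the fluctuation window. For $M=1$, Corollary 1.3 gives the rate function of [18].

**Remark 1.6.** Theorem 1.2 does not cover $M/N\to\infty$ or $q\to0$.

**Remark 1.7.** The transformations in Section 3 follow the scheme of [8], which was adapted to a finite-size polymer determinant in [9]. The multiplicative constants at the hard edge were found in [7] by deforming the parameters to a known case. Two further ingredients are needed here. One is an explicit ellipse on which the sign of the phase can be controlled uniformly in $M$. The other is a symmetric difference in $N$, which carries the constant in (1.1) from fixed $M$ to $M$ of order $N$.

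**Outline.** Section 2 proves Theorem 1.1. Section 3 contains the Deift–Zhou analysis [12] of $Y$. In Section 4 we integrate the identities (1.5) and prove Theorem 1.2 and its corollaries.

## 2 Identities in terms of the RH problem

### 2.1 Passing to the Mellin variable

Operators on $\gamma$ are taken with respect to $du/2\pi i$, and $\langle\cdot,\cdot\rangle$ is the corresponding bilinear pairing.

**Proposition 2.1.** *We have $D_N(a)=\det(1-H)$, where $H$ acts on $L^2(\gamma)$ with kernel*
$$H(u,u')=F(u)\int_{\tilde\gamma}\frac{dv}{2\pi i}\frac1{F(v)(v-u)(v-u')}.$$

*Proof.* Let the line $\operatorname{Re}w=c_0$ separate $\gamma$ from $\tilde\gamma$. Then $e^{-c_0(x-y)}K(x,y)$ is the kernel of $\mathsf A\mathsf B$, where
$$\mathsf A(x,u)=e^{x(u-c_0)},\qquad \mathsf B(u,y)=F_0(u)\int_{\tilde\gamma}\frac{dv}{2\pi i}\frac{e^{-y(v-c_0)}}{F_0(v)(v-u)} .$$
Since $1/F_0$ decays exponentially on $\tilde\gamma$, both are Hilbert–Schmidt operators between $L^2(\gamma)$ and $L^2(a,\infty)$. Hence $\det(1-\mathsf{AB})=\det(1-\mathsf{BA})$. Carrying out the integral over $(a,\infty)$ shows that $\mathsf{BA}$ is $H$ conjugated by $e^{au}$. ∎

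### 2.2 Proof of Theorem 1.1

The RH problem is equivalent to the equations, for $j=1,2$,
$$Y_{j1}(w)=\delta_{j1}+\int_{\tilde\gamma}\frac{Y_{j2}(v)}{F(v)(v-w)}\frac{dv}{2\pi i},\qquad Y_{j2}(w)=\delta_{j2}+\oint_\gamma\frac{Y_{j1}(u)F(u)}{w-u}\frac{du}{2\pi i}. \tag{2.1}$$
Let $\chi(u)=\int_{\tilde\gamma}\frac{dv}{2\pi i\,F(v)(v-u)}$. Eliminating $Y_{j2}$ gives $(1-H^T)Y_{11}=1$ and $(1-H^T)Y_{21}=\chi$ on $\gamma$. These equations are uniquely solvable because $D_N(a)>0$.

The derivative $\partial_aH(u,u')=-F(u)\chi(u')$ has rank one. Therefore
$$\partial_a\log D_N=\langle\chi,(1-H)^{-1}F\rangle=\langle Y_{21},F\rangle=(Y_1)_{22}.$$

Up to a constant and a translation, neither of which affects the determinant, $F(w)(w+\frac12)$ is the function $F$ for size $N-1$. This replacement changes $H$ by $-F(u)\chi_0(u')$, where
$$\chi_0(u')=\int_{\tilde\gamma}\frac{dv}{2\pi i\,F(v)(v+\frac12)(v-u')}.$$
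Since $H$ is $F$ times a symmetric kernel, $(1-H)^{-1}F=FY_{11}$. So $D_{N-1}/D_N=1+\langle\chi_0,FY_{11}\rangle$, which is $Y_{11}(-\frac12)$ by (2.1).

Similarly, $F(w)/(w-\frac12)$ corresponds to size $N+1$, and changes $H$ by $F(u)\chi(u')/(u-\frac12)$. Hence $D_{N+1}/D_N=1-\langle Y_{21},F/(\cdot-\frac12)\rangle=Y_{22}(\frac12)$. ∎

## 3 Steepest descent analysis

We work under the assumptions of Theorem 1.2, with $q_0\le\frac14$ and $\Lambda_0$ large. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\alpha_0$ and $q_0$. Define
$$p=\lambda q,\quad \kappa=\frac sq,\quad c=\lambda(q-s),\quad d=2\lambda\sqrt{qs},\quad b=c+id,\quad n=\frac{\lambda s^{3/2}}{(1+s)^{1/2}} .$$
We will often use
$$p\asymp\lambda\gtrsim1,\quad \kappa\asymp s\le m,\quad d\asymp\lambda\sqrt s,\quad \Lambda\le n\lesssim d^2,\quad \Lambda\lesssim d\lesssim N/\sqrt m . \tag{3.1}$$
All objects are symmetric under complex conjugation, so we describe them in the upper half plane.

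### 3.1 The contours and the transformation $Y\mapsto T$

As $q$ runs over $[0,1]$, the point $b=b(q)$ traces the upper half of an ellipse with real vertices $-N-\lambda$ and $\lambda$. This ellipse encloses the poles of $F$ and the disc $|w|<\lambda$.

Let $\Sigma$ be the arc of the ellipse from $\bar b$ to $b$ through $\lambda$. Let $\Gamma$ be the rest of the ellipse, oriented counterclockwise. Let $\tilde\Gamma$ consist of the vertical half-lines above $b$ and below $\bar b$, oriented upwards.

If $s<s_0$, we modify the beginning of $\Gamma$ and $\tilde\Gamma$. They now leave $b$ along rays at angles $2\pi/3$ and $\pi/3$ respectively. At height $\delta p$ they return horizontally to their original paths. The small constants $\delta$ and $s_0\ll\delta^2$ are fixed in Lemma 3.1.

We deform $\gamma$ to $\Sigma\cup\Gamma$ and $\tilde\gamma$ to $\Sigma\cup\tilde\Gamma$ by continuing $Y$ analytically, and we call the result $T$. It has the jump of $\gamma$ on $\Gamma$, the jump of $\tilde\gamma$ on $\tilde\Gamma$, and the product
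$$T_+=T_-\begin{pmatrix}1&-F\\1/F&0\end{pmatrix}\quad\text{on }\Sigma .$$
Its expansion at infinity is that of $Y$.

### 3.2 The $g$-function

Stirling's formula suggests writing $\log F=V+W+{\rm const}$, where
$$V(w)=w\log w-m(w+N)\log(w+N)+(M+a)w$$
and $W$ is a remainder treated in Section 3.3. Let $r(w)=((w-b)(w-\bar b))^{1/2}\sim w$, with its cut on $\Sigma$, and put
$$y=\frac{w-c+r}{2p},\qquad \hat y=\frac{w-c-r}{2p},\qquad f(y)=\log(1+y)-m\log\Big(1+\frac ym\Big).$$
Then $f'(y)=-My/((1+y)(m+y))$, and direct computation gives
$$y\hat y=-\kappa,\qquad (1+y)(1+\hat y)=\frac wp,\qquad (m+y)(m+\hat y)=\frac{m(w+N)}p . \tag{3.2}$$
Since $a=m\log m+M\log p$, it follows that $f(y)+f(\hat y)=V'(w)$.

For non-real $w$, the number $\hat y$ is non-real. For real $w<\lambda$ we have $\hat y>0$, and for $w>\lambda$ we have $\hat y>-1$ by (3.2). Thus $f(\hat y)$ is analytic off $\Sigma$, and it is $O(w^{-2})$ at infinity. We define
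$$g(w)=\int_\infty^wf(\hat y)\,dw=\frac{g_1}w+O(w^{-2}),\qquad g_1=\frac{mN^2(1-q)^2}{2M}. \tag{3.3}$$
The functions $y$ and $\hat y$ are interchanged across $\Sigma$. So $V-g_+-g_-$ is a real constant $\ell_0$ on $\Sigma$. The phase $\varphi=V-2g-\ell_0$ satisfies $\varphi(b)=0$, $\varphi_+=-\varphi_-$ on $\Sigma$, and
$$\varphi'=f(y)-f(\hat y)=rh,\qquad h=\frac{f(y)-f(\hat y)}{p(y-\hat y)} .$$

Let $U$ be the disc $|w-b|<\epsilon d$, with $\epsilon$ small and fixed. In $U$, both $y$ and $\hat y$ equal $i\sqrt\kappa\,(1+O(\sqrt\epsilon))$, and $h$ is analytic. Hence
$$\varphi(w)=\tfrac23h(b)(2id)^{1/2}(w-b)^{3/2}(1+O(\sqrt\epsilon)),\qquad |h(b)|d^2\asymp n . \tag{3.4}$$

We also need the derivative in $a$ at fixed $w$. We have $\partial_ap=p/M$ and $\partial_a(p\kappa)=-mp/M$. Differentiating $w=(1+\hat y)(p-p\kappa/\hat y)$ gives
$$\partial_a\hat y=\frac{(1+\hat y)(m+\hat y)}{M(y-\hat y)},\qquad\text{so}\qquad \partial_a\varphi'=1+\frac{2\hat y}{y-\hat y}=r'.$$
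Since $\varphi(b)=\varphi'(b)=0$, we conclude that
$$\partial_a\varphi(w)=r(w). \tag{3.5}$$

**Lemma 3.1.** *Let $t=|w-b|/d$. For suitable $\delta$ and $s_0$, in the closed upper half plane, each of*
$$-\operatorname{Re}\varphi_-\ \text{ on }\Sigma,\qquad -\operatorname{Re}\varphi\ \text{ on }\Gamma,\qquad \operatorname{Re}\varphi\ \text{ on }\tilde\Gamma$$
*is $\gtrsim n\min(t^{3/2},t)$.*

*Proof.* *The ellipse.* Let $w=b(q')$, $s'=m(1-q')$ and $\Delta=|s-s'|$. Write $r(w;x)$ for $r(w)$ with $q$ replaced by $x$, using the $-$ boundary value on $\Sigma$. By (3.5),
$$\varphi(w)=M\int_{q'}^qr(w;x)\frac{dx}x .$$
Expanding $(w-b(x))(w-\bar b(x))$ gives
$$r(w;x)^2=\lambda^2|q'-x|\Big[M^2|q'-x|\pm4m(2q'-1)\pm4i(m+1)\sqrt{q's'}\Big],$$
with the upper signs on $\Sigma$ and the lower signs on $\Gamma$.

The bracket never lies in $(-\infty,0]$, so $\operatorname{Re}r\ne0$. By continuity from $q'=1$ and $q'=0$, we have $\operatorname{Re}r>0$ on $\Sigma$ and $\operatorname{Re}r<0$ on $\Gamma$. In both cases $\operatorname{Re}\varphi<0$.

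Suppose that $w\in\Sigma$, or that $s'\ge s_0$. Then either the middle term in the bracket is at least $m$, or $\sqrt{q's'}\gtrsim1$. So the argument of the bracket stays away from $\pm\pi$, and its modulus is $\gtrsim m^2|q'-x|+m+m\sqrt{q's'}$. Integrating, and using $|qs-q's'|\le\Delta$, we get
$$-\operatorname{Re}\varphi\gtrsim\lambda\Delta^{3/2}\big(1+\Delta+\sqrt{q's'}\big)^{1/2}\gtrsim\lambda\Delta^{3/2}(1+s)^{1/4}+\lambda\Delta^2 . \tag{3.6}$$
Also $|w-b|\lesssim\lambda\Delta(1+s^{-1/2})$, which means $\Delta\gtrsim ts(1+s)^{-1/2}$. Hence $-\operatorname{Re}\varphi\gtrsim nt^{3/2}$.

*The vertical half-line.* Here $y=i\varrho$ and $\hat y=i\kappa/\varrho$ with $\varrho\ge\sqrt\kappa$, and
$$\frac{d\operatorname{Re}\varphi}{d\operatorname{Im}w}=\int_{\kappa/\varrho}^{\varrho}\frac{M(m+1)\nu^2}{(1+\nu^2)(m^2+\nu^2)}\,d\nu . \tag{3.7}$$
This is increasing in $\varrho$. If $s\ge s_0$, the integrand is $\asymp1$ for $\nu\asymp\sqrt\kappa$. So (3.7) is $\gtrsim\sqrt\kappa\min(\sqrt t,1)$, and $d\sqrt\kappa\asymp n$. This proves the lemma for $s\ge s_0$.

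*The case $s<s_0$.* For $|w-c|\le2\delta p$ and $\operatorname{Im}w\ge d$, Taylor expansion of $f$ gives
$$\varphi'(w)=-\frac{M}{2mp^2}\,r(w)(w-c)(1+O(\delta)).$$
On the two rays we therefore have $\varphi=-\frac{M}{6mp^2}r^3(1+O(\delta))$. The argument of $-r^3$ lies in $[0,\frac\pi4]$ on the ray of $\tilde\Gamma$, and in $[\frac{3\pi}4,\pi]$ on the ray of $\Gamma$. Since $|r|^3/p^2\gtrsim nt^{3/2}$, the claim holds on the rays if $\delta$ is small.

If $s_0\ll\delta^2$, the same formula shows that $\operatorname{Re}\varphi'>0$ on both horizontal segments. The segment of $\tilde\Gamma$ lies to the right of its junction with the vertical line. The segment of $\Gamma$ lies to the left of its junction with the ellipse, where $s'\asymp\delta^2$. On each segment, $|\operatorname{Re}\varphi|$ is thus at least its value at the junction. By (3.6) and (3.7), that value is $\gtrsim\lambda\gtrsim nt$.

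Beyond the junctions, the ellipse has $s'\ge s_0$ and was treated above. On the vertical line, (3.7) gives $\operatorname{Re}\varphi\gtrsim|w-b|\gtrsim nt$. ∎

### 3.3 The Stirling remainder

Let $\mu(w)=\log\Gamma(w+\frac12)-w\log w+w-\frac12\log2\pi$, so that $W(w)=\mu(w)-m\mu(w+N)$. The midpoint rule applied to $(\log\Gamma)''$ gives
$$W(w)=-\int_0^\infty\frac{\omega(x)\,dx}{(w+x)^2},\qquad \omega(x)=\tfrac12\operatorname{dist}(x,\mathbb Z)^2\,\big(1-m\mathbf 1_{x>N}\big).$$
For $x\ge0$, put
$$r_x=-r(-x)=\sqrt{(x+c)^2+d^2},\qquad z_x=-y(-x)=\frac{r_x+x+c}{2p}.$$
Then $z_x'=z_x/r_x$, and
$$z_0=1,\qquad z_N=m,\qquad r_0=\lambda(m-Mq),\qquad r_N=\lambda(1+Mq).$$
From $r_x\ge pz_x$ and $r_x\ge x-2N$ we see that $r_x\gtrsim x$ for $x\ge N$. Consequently
$$\int_0^\infty|\omega|\,r_x^{-j}dx\lesssim d^{1-j}+mN^{1-j},\qquad j\ge2. \tag{3.8}$$

Define
$$\psi(w)=-r(w)\int_0^\infty\omega\,\partial_x\frac1{r_x(w+x)}\,dx,\qquad \hat g(w)=-\int_0^\infty\omega\,\partial_x\frac{\hat y}{r_x(z_x+\hat y)}\,dx .$$
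Then $\psi_+=-\psi_-$ on $\Sigma$. The function $\hat g$ is analytic off $\Sigma$ and vanishes at infinity. The identity $\frac{r+r_x}{w+x}=\frac{z_x-\hat y}{z_x+\hat y}$ gives
$$W-\psi=\int_0^\infty\omega\,\partial_x\frac{z_x-\hat y}{r_x(z_x+\hat y)}\,dx=2\hat g+{\rm const}. \tag{3.9}$$
With $G=g+\hat g$ and a real constant $\ell$, we therefore have
$$\Phi:=\varphi+\psi=\log F-2G-\ell .$$

**Lemma 3.2.** *In $U$ we have $|\psi|\lesssim1/d$. Outside $U$, Lemma 3.1 remains true with $\Phi$ in place of $\varphi$.*

*Proof.* In $U$ we have $|w+x|\asymp r_x$. By (3.8) and (3.1), $|\psi|\lesssim d(d^{-2}+mN^{-2})\lesssim1/d$.

Next let $w\notin U$ lie at distance $\gtrsim\lambda$ from $(-\infty,0]$. Then
$$|\psi|\lesssim|r|\int_0^\infty|\omega|\Big(\frac1{r_x^2|w+x|}+\frac1{r_x|w+x|^2}\Big)dx\lesssim\frac{dt}{\lambda}\Big(\frac1d+\frac mN\Big)\lesssim\frac{nt}\Lambda .$$
This is negligible against the bound of Lemma 3.1. It covers all of the contours except the points $b(q')$ with $q'<q_0/(2m)$.

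At those points $\operatorname{Re}w<-N$, and (3.6) gives $-\operatorname{Re}\varphi\gtrsim Nm$. The function $\mu$ is bounded in the right half plane, and the reflection formula reads $\mu(w)+\mu(-w)=-\log(1+e^{2\pi iw})$ for $\operatorname{Im}w>0$. Hence
$$\operatorname{Re}W=M\log|1+e^{2\pi iw}|+O(m)\le Cm .$$
Moreover, $\operatorname{Re}r<0$ and $\operatorname{Re}w<c$ there, so $\operatorname{Re}\hat y>0$. The integrand in (3.9) is then $O(|\omega|r_x^{-2})$, and $W-\psi=O(1)$. Since $N$ is large, the claim follows. ∎

### 3.4 The transformation $T\mapsto S$

Let $\sigma_3=\operatorname{diag}(1,-1)$ and
$$S=e^{-\ell\sigma_3/2}\,T\,e^{(G+\ell/2)\sigma_3}.$$
Then $S\to I$ at infinity. Its jump matrices on $\Gamma$, $\tilde\Gamma$ and $\Sigma$ are, respectively,
$$\begin{pmatrix}1&-e^{\Phi}\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\e^{-\Phi}&1\end{pmatrix},\qquad\begin{pmatrix}e^{\Phi_-}&-1\\1&0\end{pmatrix}.$$

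### 3.5 The global and local parametrices

Let $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$ and $\Pi_\pm=\frac12(I\mp iJ)$. The global parametrix is
$$Q=\beta\,\Pi_++\beta^{-1}\Pi_-,\qquad \beta(w)=\Big(\frac{w-b}{w-\bar b}\Big)^{1/4},$$
where $\beta$ is cut along $\Sigma$ and $\beta(\infty)=1$. It satisfies $Q_+=Q_-J$ on $\Sigma$.

By (3.4), the equation $\varphi=\frac43\eta^{3/2}$ defines a conformal map $\eta$ on $U$. By Lemma 3.1, $|\operatorname{Re}\varphi|\gtrsim|\varphi|$ on the three contours in $U$. Its signs are $-,+,-$ as we pass counterclockwise through $\Sigma_-$, $\tilde\Gamma$, $\Gamma$. For the appropriate branch of $\eta$, these contours are therefore mapped into the sectors
$$-\pi<\arg\eta<-\tfrac\pi3,\qquad |\arg\eta|<\tfrac\pi3,\qquad \tfrac\pi3<\arg\eta<\pi,$$
at a fixed angular distance from their edges.

Let $A_j$ be the column vector formed by $e^{2\pi ij/3}{\rm Ai}(e^{2\pi ij/3}\eta)$ and its $\eta$-derivative, so that $A_0+A_1+A_2=0$. Let $\Psi/(2\sqrt\pi)$ be the matrix

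- $(-A_1,-A_0)$ between $\Sigma_-$ and $\tilde\Gamma$,
- $(A_2,-A_0)$ between $\tilde\Gamma$ and $\Gamma$,
- $(A_2,A_1)$ between $\Gamma$ and $\Sigma_+$.

Then $\Psi e^{-\Phi\sigma_3/2}$ has the same jumps as $S$. The classical expansions of ${\rm Ai}$ and ${\rm Ai}'$, whose first coefficients are $\frac5{72}$ and $-\frac7{72}$, give
$$\Psi=\eta^{-\sigma_3/4}\,\mathsf C\Big(I+\frac B\varphi+O(\varphi^{-2})\Big)e^{\varphi\sigma_3/2},$$
where
$$\mathsf C=\begin{pmatrix}-i&-1\\-i&1\end{pmatrix},\qquad B=\frac{(5\Pi_--7\Pi_+)\sigma_3}{36}=\frac1{36}\begin{pmatrix}-1&6i\\6i&1\end{pmatrix}.$$
The matrix $Qe^{\psi\sigma_3/2}\mathsf C^{-1}\eta^{\sigma_3/4}$ has no jump on $\Sigma$ and at most a square root singularity at $b$, so it is analytic in $U$. The local parametrix is
$$P=Qe^{\psi\sigma_3/2}\,\mathsf C^{-1}\eta^{\sigma_3/4}\,\Psi\,e^{-\Phi\sigma_3/2}.$$
On $\partial U$ we have $|\varphi|\asymp n$ and $|\psi|^2\lesssim d^{-2}\lesssim1/n$. Since $J$ commutes with $Q$, we obtain there
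$$PQ^{-1}=I+\frac{QBQ^{-1}}\varphi-\frac{i\sinh\psi}{6\varphi}J+O(n^{-2}). \tag{3.10}$$
Using $\sigma_3Q^{-1}=Q\sigma_3$, we also find
$$(QBQ^{-1})_{22}=\frac{7\beta^2-5\beta^{-2}}{72}. \tag{3.11}$$
In the conjugate disc $\bar U$ we take $P(w)=\overline{P(\bar w)}$.

### 3.6 The last transformation $S\mapsto R$

Let $R=SP^{-1}$ in $U\cup\bar U$ and $R=SQ^{-1}$ elsewhere. On the clockwise circles, its jump $J_R$ is $PQ^{-1}$. On the rest of its contour, $J_R=I+O(e^{-c_1nt})$ for some $c_1>0$, by Lemma 3.2.

The contour consists of a bounded number of convex arcs. It is therefore Ahlfors regular with a uniform constant, and the Cauchy operator on it has uniformly bounded $L^2$ norm [10]. In the variable $(w-c)/d$, the $L^1$ and $L^\infty$ norms of $J_R-I$ are $O(1/n)$. The standard small norm argument then gives $\|R_--I\|_{L^2}=O(1/n)$ in that variable, and
$$R(w)=I+\frac1{2\pi i}\int\frac{R_-(w')(J_R(w')-I)}{w'-w}\,dw' . \tag{3.12}$$
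Write $R=I+R_1/w+O(w^{-2})$. The matrix $J$ has zero diagonal, so (3.10)–(3.12) yield
$$(R_1)_{22}=2\operatorname{Re}\operatorname*{Res}_{w=b}\frac{7\beta^2-5\beta^{-2}}{72\,\varphi}+O(d/n^2). \tag{3.13}$$

## 4 The distribution function

Write $\hat g=\hat g_1/w+O(w^{-2})$. Since $Q_{22}=1+O(w^{-2})$, Theorem 1.1 gives
$$\partial_a\log D_N=g_1+\hat g_1+(R_1)_{22}. \tag{4.1}$$
We compute the right hand side up to errors of order
$$\varepsilon(s)=\frac{1+s}{\lambda s^{5/2}}\asymp\frac d{n^2}.$$
Note that $\partial_a=\frac qM\partial_q$ and $g_1=-mN^2\partial_a\mathcal I$.

### 4.1 The coefficient $\hat g_1$

The function $\frac12\operatorname{dist}(x,\mathbb Z)^2$ has mean $\frac1{24}$. After subtracting the mean, its mean-zero antiderivative vanishes at the integers. Suppose that $|u^{(j)}(x)|\lesssim r_x^{-k-j}$ for $0\le j\le 6$, with $k\ge2$. Six integrations by parts and (3.8) give
$$\int_0^\infty\omega u\,dx=\frac1{24}\Big(\int_0^\infty-\,m\int_N^\infty\Big)u\,dx+O\big(r_0^{-k-1}+mN^{-k-1}+d^{-k-5}\big). \tag{4.2}$$

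Since $\hat y\sim-\kappa p/w$ at infinity,
$$\hat g_1=\int_0^\infty\omega\,\partial_x\frac{\kappa p}{r_xz_x}\,dx=-\frac{d^2}2\int_0^\infty\omega\,r_x^{-3}\,dx .$$
We apply (4.2) with $k=3$. The resulting error is $O(d^2r_0^{-4}+d^2mN^{-4}+d^{-6})$, which is $O(\varepsilon(s))$ by (3.1). The main term is $\frac{\kappa p}{24}(r_N^{-1}-r_0^{-1})$. Thus, up to $O(\varepsilon(s))$,
$$\hat g_1=\frac s{24}\Big(\frac1{1+Mq}-\frac1{m-Mq}\Big)=\frac1{24}\,\partial_a\log\frac{q^{M^2}}{(1+Mq)^{m^2}(m-Mq)} . \tag{4.3}$$

### 4.2 The coefficient $(R_1)_{22}$

We have $\beta^2=(w-b)/r$ and $\beta^{-2}=(w-\bar b)/r$. Integrating $\varphi'=rh$ gives
$$r\varphi=\tfrac43\,id\,h(b)(w-b)^2\Big[1+\Big(\frac2{5id}+\frac{3h'(b)}{5h(b)}\Big)(w-b)+\dots\Big].$$
The residue in (3.13) is therefore
$$\frac1{16h(b)}\Big(\frac1{id}+\frac{h'(b)}{h(b)}\Big).$$

Let $y=i\sqrt\kappa$, so that $id=2py$. Expanding the divided difference $h$ about the midpoint of its two arguments gives
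$$h(b)=\frac{f'(y)}p,\qquad h'(b)=\frac{f''(y)+\frac13yf'''(y)}{2p^2}.$$
Twice the residue then equals
$$\frac1{16}\Big[\frac1{yf'}+\frac{f''+\frac13yf'''}{(f')^2}\Big]=-\frac1{16M}\Big[\frac{2m}{y^2}+\frac{m+1}{3y}+\frac23+\frac{2M}{3(y+1)}-\frac{2M}{3(y+m)}\Big].$$
We take the real part and insert $\kappa=m(1-q)/q$. Up to $O(\varepsilon(s))$, this gives
$$(R_1)_{22}=\frac1{24M}\Big[\frac{3q}{1-q}-1-\frac{Mq}{m-Mq}+\frac{Mq}{1+Mq}\Big]=\frac1{24}\,\partial_a\log\frac{(m-Mq)(1+Mq)}{q(1-q)^3}. \tag{4.4}$$

### 4.3 Integration in $a$

Let $\mathcal A_N(a)$ be the logarithm of the right hand side of (1.6) without $E$. Put $E_N(a)=\log D_N(a)-\mathcal A_N(a)$, and let $e_N$ be its value at $q=\frac12$. By (4.1), (4.3) and (4.4),
$$|\partial_aE_N|\lesssim\varepsilon(s). \tag{4.5}$$
We have $|da|\asymp|ds|$ and $\int_s^\infty\varepsilon\lesssim1/\Lambda$. Between $q$ and $\frac12$, the parameter $\Lambda$ is bounded below by a constant multiple of its value at $q$. After enlarging $\Lambda_0$, we get
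$$|E_N(a)-e_N|\lesssim1/\Lambda . \tag{4.6}$$

Now fix $M$, take $a=\log x_*-\tau\theta$ with $\tau$ large, and let $N\to\infty$. Then $\Lambda\asymp\tau^{3/2}$, and $\mathcal A_N(a)$ tends to the logarithm of the leading term in (1.1). Combining (1.3), (1.1) and (4.6), and then letting $\tau\to\infty$, we obtain
$$\lim_{N\to\infty}e_N=0\qquad\text{for each fixed }M. \tag{4.7}$$

### 4.4 The multiplicative constant

It remains to make (4.7) uniform in $M$.

**Proposition 4.1.** *If $M\le\alpha_0N$ and $N/\sqrt m$ is large enough, then $|e_N|\lesssim\sqrt m/N$.*

*Proof.* Choose $a$ so that $q=\frac12$ for size $N$. Then
$$\kappa=m,\qquad n\asymp|b|\asymp N,\qquad d\asymp N/\sqrt m\gtrsim\sqrt N .$$
Call a quantity *admissible* if it has the form
$$A_1N+A_2/N+O(\sqrt m/N^2),$$
where $A_1$ and $A_2$ depend only on $M$. We will show that $e_{N+1}-e_{N-1}$ is admissible.

*Step 1: the points $\pm\frac12$.* If $\lambda\ge1$, the unit disc lies inside the ellipse. If $\lambda<1$, we push $\Sigma$ outwards to the boundary of the union of the two regions. In the region swept out we have $m\asymp N$ and $|w|\asymp1$. There $y=m(1+O(1/N))$ and $|1+\hat y|\asymp1/m$, so $|\varphi'|\lesssim m$. On the displaced arc, (3.6) gives $-\operatorname{Re}\varphi_-\gtrsim Nm$. Hence Section 3 remains valid for the new contour.

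In both cases, Theorem 1.1 gives
$$\log\frac{D_{N+1}(a)}{D_{N-1}(a)}=G(\tfrac12)+G(-\tfrac12)+\log\frac{(RQ)_{22}(\frac12)}{(RQ)_{11}(-\frac12)} . \tag{4.8}$$

*Step 2: the function $G$.* Continue $\hat y$, $g$, $\hat g$ and $Q$ analytically from the origin to the disc $|w|\le c_2N$, with $c_2$ small. For given $M$, the functions $\hat y$, $g/N$ and $Q$ depend only on $w/N$. In this disc $\hat y=m(1+O(c_2))$, so $|g'|\lesssim m$. Cauchy's estimates give
$$g(\tfrac12)+g(-\tfrac12)=2g(0)+\tfrac14g''(0)+O(m/N^3),$$
which is admissible.

By (4.2) with $k=2$,
$$\hat g(w)=\frac1{24}\Big(\frac{\hat y}{r_0(1+\hat y)}-\frac{m\hat y}{r_N(m+\hat y)}\Big)+O(m/N^3).$$
The main term is $1/N$ times an analytic function of $w/N$ of size $O(m)$. So $\hat g(\frac12)+\hat g(-\frac12)$ is admissible.

*Step 3: the factor $RQ$.* In the same disc $Q=O(1)$, and
$$Q_{11}^2=Q_{22}^2=\frac{m}{m+\hat y^2},$$
which has modulus $\asymp1/m$. The derivative of $\log Q_{11}$ with respect to $w/N$ is bounded. So $\log(Q_{22}(\frac12)/Q_{11}(-\frac12))$ is admissible.

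The circles $\partial U$ and $\partial\bar U$ have length $\asymp d$ and lie at distance $\asymp N$ from $\pm\frac12$. The rest of the contour lies at distance at least $\frac12$ and carries exponentially small jumps. By (3.10), (3.12) and $|\psi|\lesssim1/d$,
$$R(w)=I+R^{(1)}(w)+O(N^{-2}),\qquad w=\pm\tfrac12 .$$
Here $R^{(1)}$ is the principal part of $QBQ^{-1}/\varphi$ at $b$, plus its reflection at $\bar b$. The function $NR^{(1)}$ depends only on $w/N$ and $M$, and it is $O(d/N)=O(m^{-1/2})$ in the disc. Therefore
$$\frac{(RQ)_{jj}}{Q_{jj}}=1+\frac{\rho_j(w/N)}N+O\Big(\frac{\sqrt m}{N^2}\Big),\qquad w=\pm\tfrac12,$$
with $\rho_j$ analytic, bounded and independent of $N$. Thus all of (4.8) is admissible.

*Step 4: conclusion.* At the same $a$, the size $N(1+x)$ corresponds to $q=1/(2+2x)$. We can write
$$\mathcal A_{N(1+x)}(a)=N^2B_1(x)+B_2(x)-\tfrac1{12}\log N,$$
where $B_1$ and $B_2$ depend only on $M$, and are analytic and $O(m)$ in a fixed neighbourhood of $0$. For $B_2$, this bound follows by writing
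$$\frac{1+Mq}{m}=q\Big(1+\frac{1-q}{mq}\Big).$$
Only odd powers of $x$ survive in the difference between $x=1/N$ and $x=-1/N$. Hence $\mathcal A_{N+1}(a)-\mathcal A_{N-1}(a)$ is admissible.

For the sizes $N\pm1$, our value of $a$ is within $O(m/N)$ of the value at which $q=\frac12$. By (4.5), $E_{N\pm1}(a)=e_{N\pm1}+O(\sqrt m/N^2)$. Altogether,
$$e_{N+1}-e_{N-1}=A_1N+A_2/N+O(\sqrt m/N^2).$$
By (4.7), the left side is summable along $N,N+2,\dots$ for each fixed $M$. This forces $A_1=A_2=0$. Summing from $N$ to infinity and using (4.7) again proves the proposition. ∎

### 4.5 Proof of Theorem 1.2 and the corollaries

Since $\Lambda\lesssim N/\sqrt m$, Theorem 1.2 follows from (4.6) and Proposition 4.1.

For fixed $q$ we have $\Lambda\gtrsim\sqrt N$, and the logarithm of the prefactor in (1.6) is $O(m+\log N)$. This gives Corollary 1.3.

For Corollary 1.4, let $M/N\to\alpha$ and take $a$ as in (1.4). Then $-M\log q=\log x_*-a\to L$. Consequently $s\to L$, $\Lambda\to L^{3/2}/(\alpha(1+L))$, and
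$$mN^2\mathcal I(q)\to\frac{L^3}{6\alpha^2},\qquad mN^2(1-q)^3\to\frac{L^3}{\alpha^2},\qquad q^{M^2-1}\Big(\frac m{1+Mq}\Big)^{m^2-1}\to e^{L}.$$
We apply Theorem 1.2 with $2\alpha_0$ in place of $\alpha_0$ and pass to the limit. This gives (1.7). ∎

## Appendix A The two limits at the edge

The operator $H$ has the same determinant as $\mathsf H\mathsf H^T$, where
$$\mathsf H(u,v)=\frac{F(u)^{1/2}F(v)^{-1/2}}{v-u}.$$
The proof of Proposition 2.1 applies equally to the Airy kernel and to $K^{(\alpha)}$. It therefore suffices to show that $\mathsf H$ converges in Hilbert–Schmidt norm, which we do by dominated convergence.

*Proof of (1.3).* Fix $M$, and use the contours of Section 3.1 in the limit $s\to0$. The phase becomes $\varphi_*=V-V(\lambda)$, with $V$ taken at $q=1$. The proof of Lemma 3.1 gives, with the required signs and a constant depending on $M$,
$$|\operatorname{Re}\varphi_*|\gtrsim\min\big(|w-\lambda|^3/\lambda^2,\ |w-\lambda|\big).$$
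As in Lemma 3.2, $\operatorname{Re}W$ is bounded above on $\gamma$ and below on $\tilde\gamma$.

Put $w=\lambda+z/\theta$, and separate the two contours in the region $|z|\le1$. Since $\varphi_*'''(\lambda)=-2\theta^3$, we have $F(w)/F(\lambda)\to e^{-z^3/3+\tau z}$. The bounds above provide the domination, and the limit is the Airy determinant on $(\tau,\infty)$.

*Proof of (1.4).* Put $z=w+\frac12$. Up to a constant,
$$F=\Gamma(z)\,e^{\xi z}\exp\Big(-m\Big[\log\frac{\Gamma(N+z)}{\Gamma(N)}-z\frac{\Gamma'(N)}{\Gamma(N)}\Big]\Big)\longrightarrow\Gamma(z)\,e^{\xi z-\alpha z^2/2}.$$
Replace the integral over $\gamma$ by the sum of the residues at $z=-j$. By convexity of $\log\Gamma$, these residues are at most $e^{-\xi j}/j!$ in modulus. On the line $z=1+iy$, the product formula for $\Gamma$ gives
$$|1/F|\le C\exp\big(\tfrac\pi2|y|-c_3\min(y^2,N|y|)\big)$$
for some $c_3>0$. Dominated convergence applies again.

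## References

1. A. Ahn, Extremal singular values of random matrix products and Brownian motion on GL(N,C), *Probab. Theory Related Fields* 187 (2023).
2. G. Akemann, Z. Burda, M. Kieburg, From integrable to chaotic systems: universal local statistics of Lyapunov exponents, *EPL* 126 (2019).
3. J. Baik, R. Buckingham, J. DiFranco, Asymptotics of Tracy–Widom distributions and the total integral of a Painlevé II function, *Comm. Math. Phys.* 280 (2008).
4. S. Berezin, E. Strahov, Gap probability for products of random matrices in the critical regime, arXiv:2107.06169.
5. M. Bertola, M. Cafasso, The transition between the gap probabilities from the Pearcey to the Airy process: a Riemann–Hilbert approach, *Int. Math. Res. Not.* (2012).
6. C. Charlier, R. Gharakhloo, Asymptotics of Hankel determinants with a Laguerre-type or Jacobi-type potential and Fisher–Hartwig singularities, *Adv. Math.* 383 (2021).
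7. C. Charlier, J. Lenells, J. Mauersberger, Higher order large gap asymptotics at the hard edge for Muttalib–Borodin ensembles, *Comm. Math. Phys.* 384 (2021); The multiplicative constant for the Meijer-G kernel determinant, *Nonlinearity* 34 (2021).
8. T. Claeys, M. Girotti, D. Stivigny, Large gap asymptotics at the hard edge for product random matrices and Muttalib–Borodin ensembles, arXiv:1612.01916.
9. T. Claeys, J. Mauersberger, Large deviations for the log-Gamma polymer, arXiv:2410.18818.
10. G. David, Opérateurs intégraux singuliers sur certaines courbes du plan complexe, *Ann. Sci. École Norm. Sup.* 17 (1984).
11. P. Deift, A. Its, I. Krasovsky, Asymptotics of the Airy-kernel determinant, *Comm. Math. Phys.* 278 (2008).
12. P. Deift, X. Zhou, A steepest descent method for oscillatory Riemann–Hilbert problems, *Ann. of Math.* 137 (1993).
13. B. Hanin, G. Paouris, Non-asymptotic results for singular values of Gaussian matrix products, *Geom. Funct. Anal.* 31 (2021).
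14. A. Its, A. Izergin, V. Korepin, N. Slavnov, Differential equations for quantum correlation functions, *Internat. J. Modern Phys. B* 4 (1990).
15. A. Kuijlaars, L. Zhang, Singular values of products of Ginibre random matrices, multiple orthogonal polynomials and hard edge scaling limits, *Comm. Math. Phys.* 332 (2014).
16. D.-Z. Liu, D. Wang, Y. Wang, Lyapunov exponent, universality and phase transition for products of random matrices, *Comm. Math. Phys.* 399 (2023).
17. D.-Z. Liu, D. Wang, L. Zhang, Bulk and soft-edge universality for singular values of products of Ginibre random matrices, *Ann. Inst. H. Poincaré Probab. Statist.* 52 (2016).
18. P. Vivo, S. Majumdar, O. Bohigas, Large deviations of the maximum eigenvalue in Wishart random matrices, *J. Phys. A* 40 (2007).
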